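\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\We}{W_e}

\begin{document}

\title[Disjoint supports and numerical ranges on $\ell_p$]
{Disjoint supports and \\ essential numerical ranges on $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Tomilov proved that the essential numerical range $\We(T)$ of an operator $T$ on $\ell_p$, $1<p<\infty$, is compact and convex, and described it through the Calkin algebra and through compact perturbations. They also showed that its points are star-centres of $\overline{W(T)}$, and its interior points are star-centres of the numerical range $W(T)$ itself. This paper gives a short, self-contained proof of all these statements. It rests on a Toeplitz--Hausdorff lemma for disjointly supported vectors, which follows from the intermediate value theorem. The paper ends with the extension to joint essential numerical ranges.
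\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For an operator $T$ on a Hilbert space, the numerical range $W(T)$ and the essential numerical range $\We(T)$ are both convex, and the second is the numerical range of the image of $T$ in the Calkin algebra, see \cite{Halmos} and \cite{FSW}. For tuples of operators the first set may lose convexity, but the second keeps it and supplies star-centres for the closure of the first \cite{LiPoon}. M\"uller and Tomilov \cite{MT} recently showed that a single operator on $\ell_p$ behaves in the same way. Their main result is recalled as Theorem~\ref{main} below.

The proof in \cite{MT} has three parts. Convexity of $\We(T)$ and star-shapedness of $\overline{W(T)}$ are obtained by combining vectors on which $T$ is almost diagonal, chosen with the help of a finite-codimensional description of $\We(T)$ from \cite{BM}. The Calkin-algebra formula is deduced from another theorem of \cite{BM} and from identities for measures of non-compactness. The statements on interior points come from two infinite approximation schemes, each with its own quantitative lemma.

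Our aim is to give a simpler proof. The main observation is that $T$ need not be almost diagonal on the vectors being combined. As soon as their supports are disjoint, every convex combination of their numerical values is attained \emph{exactly} in their span. Two such vectors give the convexity of $\We(T)$ and the star-shapedness of $\overline{W(T)}$, and four give the statements on interior points. No off-diagonal term has to be made small, and no approximation scheme is needed. The Calkin-algebra and compact-perturbation formulas then follow together from one chain of inclusions. The only tools are H\"older's inequality, the intermediate value theorem and the Hahn--Banach theorem.

The ingredients have the following sources. The statement on disjoint vectors, Lemma~\ref{disjoint}, is equivalent to \cite[Theorem~2.7]{MT}. There it is proved by a winding-number argument for a family of ellipses and applied to diagonal entries, but it is not used in the study of $\We(T)$. We prove it by adapting the classical choice of phase in the Toeplitz--Hausdorff theorem, see e.g.\ \cite{Halmos}. Lemma~\ref{tails} is a part of \cite[Theorem~3.4]{MT}, with a direct proof. The norm estimate in Subsection~\ref{general} is a standard argument going back to Lumer, see \cite{Lumer} and \cite[\S9]{BD}. The device of enclosing an interior point in a simplex is familiar on Hilbert spaces, see e.g.\ \cite[\S2]{AA}. For tridiagonal Toeplitz operators on $\ell_p$, convexity of the set of values at finitely supported vectors is used in \cite[Theorem~10.26]{Zhao}. None of these results is assumed below.

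Section~\ref{prelim} fixes the notation and states the theorem. Section~\ref{finite} contains the finite-dimensional lemma, and Section~\ref{infinite} completes the proof. In Section~\ref{joint}, which is not needed for single operators, we prove the version for tuples that is stated without proof in \cite{MT}.

\section{Numerical ranges and the main theorem}\label{prelim}

\subsection{Notation and conventions}

Fix $1<p<\infty$ and let $q=p/(p-1)$. The complex spaces $\ell_p$ and $\ell_q$ are paired by $\ip{x}{y}=\sum_{j\ge1}x_j\overline{y_j}$, and $P_n$ is the projection onto the first $n$ coordinates, with $P_0=0$. For $x\in\ell_p$ let $J(x):=(x_j|x_j|^{p-2})_{j\ge1}$, where zero coordinates are sent to zero. Then
\[
\ip{x}{J(x)}=\|x\|^p,\qquad \|J(x)\|_q=\|x\|^{p-1},
\]
and
\begin{equation}\label{additive}
J(x+y)=J(x)+J(y)\quad\text{if $x$ and $y$ have disjoint supports.}
\end{equation}
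For a bounded operator $T\in\mathcal L(\ell_p)$ put
\[
\rho(x):=\frac{\ip{Tx}{J(x)}}{\|x\|^p},\qquad x\ne0.
\]
This quotient does not change when $x$ is multiplied by a non-zero scalar, and $|\rho(x)|\le\|T\|$.

The \emph{numerical range} $W(T)$ is the set of values of $\rho$. The \emph{essential numerical range} $\We(T)$ is the set of limits of $\rho(x_\alpha)$ along weakly null nets of unit vectors. (The proof of Lemma~\ref{tails} shows that sequences give the same set.) Let $\mathcal K$ be the ideal of compact operators, and let $\pi$ be the quotient map onto the Calkin algebra $\mathcal L(\ell_p)/\mathcal K$ with its quotient norm. Note that $\|\pi(I)\|=1$, since $\pi(I)$ is a non-zero idempotent of norm at most one. The \emph{algebraic numerical range} of $\pi(T)$ is
\[
V(\pi(T)):=\bigl\{f(\pi(T)): f\in(\mathcal L(\ell_p)/\mathcal K)^*,\ \|f\|=f(\pi(I))=1\bigr\}.
\]
Replacing $T$ by $aT+bI$, $a\neq0$, transforms $\rho$ and all these sets by the map $z\mapsto az+b$. We call this an \emph{affine change} of $T$.

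A point $\lambda$ of a set $E$ is a \emph{star-centre} of $E$ if the segment $[\lambda,\mu]$ lies in $E$ for every $\mu\in E$.

\subsection{The M\"uller--Tomilov theorem}

The following statement gathers Theorems~3.8, 3.10, 3.11, 3.17, 3.18 and~3.20 of \cite{MT}.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $T\in\mathcal L(\ell_p)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\We(T)$ is non-empty, compact and convex;
\item $\We(T)=V(\pi(T))$;
\item $\We(T)=\bigcap_{K\in\mathcal K}\overline{W(T+K)}$;
\item each $\lambda\in\We(T)$ is a star-centre of $\overline{W(T)}$;
\item each $\lambda\in\Int\We(T)$ belongs to $W(T)$ and is a star-centre of $W(T)$. Moreover, for every $n\ge0$ one has $\lambda=\ip{Tx}{J(x)}$ for some unit vector $x$ with $P_nx=0$.
\end{enumerate}
\end{theorem}

\section{Numerical ranges on spans of disjoint vectors}\label{finite}

In the usual proof of the Toeplitz--Hausdorff theorem, one of two vectors is multiplied by a phase which makes the mixed terms real. For disjoint vectors in $\ell_p$ the same argument works, provided the phase is allowed to vary along the path.

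\begin{lemma}\label{disjoint}
Let $x_0,\dots,x_k\in\ell_p$ be non-zero vectors with pairwise disjoint supports. Then every $\lambda\in\conv\{\rho(x_0),\dots,\rho(x_k)\}$ equals $\rho(u)$ for some non-zero $u\in\operatorname{span}\{x_0,\dots,x_k\}$.
\end{lemma}

\begin{proof}
Every vector in the span of $x_0,\dots,x_{k-1}$ is disjoint from $x_k$. By induction it is therefore enough to consider two disjoint unit vectors $x,y$ and a point $\lambda$ strictly between $\rho(x)$ and $\rho(y)$. After an affine change, $\lambda=0$ and $\rho(x)<0<\rho(y)$.

Put $b:=\ip{Ty}{J(x)}$ and $c:=\ip{Tx}{J(y)}$. For $u=x+t\omega y$, where $t>0$ and $|\omega|=1$, we have $J(u)=J(x)+t^{p-1}\omega J(y)$, and so
\begin{equation}\label{expand}
\ip{Tu}{J(u)}=\rho(x)+t\omega b+t^{p-1}\overline\omega c+t^p\rho(y).
\end{equation}
This number has the same imaginary part as $\omega h(t)$, where
\[
h(t):=tb-t^{p-1}\overline c.
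\]
If $h$ has no zero in $(0,\infty)$, take $\omega=|h(t)|/h(t)$. Otherwise $b$, and hence every $h(t)$, is a real multiple of $\overline c$, and we take a constant $\omega$ for which $\omega\overline c$ is real. In both cases \eqref{expand} becomes a continuous real function of $t\in(0,\infty)$. Since $p>1$, it tends to $\rho(x)<0$ as $t\to0$ and to $+\infty$ as $t\to\infty$. Hence it has a zero.
\end{proof}

\section{Convexity and star-shapedness on $\ell_p$}\label{infinite}

\subsection{The essential numerical range and tails}

For $n\ge0$ let
\[
W_n:=\{\rho(x): x\ne0 \text{ has finite support and } P_nx=0\}.
\]
These are non-empty bounded sets, and $W(T)\supset W_0\supset W_1\supset\cdots$. A truncation argument recovers both numerical ranges from them.

\begin{lemma}\label{tails}
If $x\ne0$ and $P_nx=0$, then $\rho(x)\in\overline{W_n}$. Moreover,
\[
\overline{W(T)}=\overline{W_0}
\qquad\text{and}\qquad
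\We(T)=\bigcap_{n\ge0}\overline{W_n}.
\]
\end{lemma}

\begin{proof}
Let $x$ be a unit vector, let $y\ne0$ be obtained by replacing some coordinates of $x$ by zero, and put $\delta:=\|x-y\|$. Then $\|y\|^p=1-\delta^p$, and \eqref{additive} gives
\[
\rho(x)-\rho(y)=\ip{T(x-y)}{J(x)}+\ip{Ty}{J(x-y)}-\delta^p\rho(y).
\]
The right-hand side has modulus at most $\eta(\delta):=\|T\|(\delta+\delta^{p-1}+\delta^p)$. Taking $y=(P_m-P_n)x$ and letting $m\to\infty$, we get
\[
\dist(\rho(x),W_n)\le\eta(\|P_nx\|)\qquad\text{whenever }\|P_nx\|<\|x\|=1.
\]
This proves the first two assertions. It also gives $\We(T)\subset\overline{W_n}$, because $\|P_nx_\alpha\|\to0$ for every weakly null net $(x_\alpha)$. Conversely, if $\lambda\in\bigcap_n\overline{W_n}$, choose unit vectors $x_n$ with $P_nx_n=0$ and $\rho(x_n)\to\lambda$. They tend weakly to zero, so $\lambda\in\We(T)$.
\end{proof}

The two lemmas combine into the following statement, which contains all the geometry that we need.

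\begin{proposition}\label{hull}
Let $\lambda_0\in\overline{W_n}$ and $\lambda_1,\dots,\lambda_k\in\We(T)$, and put $C:=\conv\{\lambda_0,\dots,\lambda_k\}$. Then
\[
C\subset\overline{W_n}\qquad\text{and}\qquad\Int C\subset W_n.
\]
\end{proposition}

\begin{proof}
Let $\e>0$. By Lemma~\ref{tails} we can choose finitely supported unit vectors $x_0,\dots,x_k$, each supported to the right of $n$ and of the preceding ones, such that $|\rho(x_i)-\lambda_i|<\e$. Let $C':=\conv\{\rho(x_0),\dots,\rho(x_k)\}$. Then $C'\subset W_n$ by Lemma~\ref{disjoint}, and every point of $C$ is at distance less than $\e$ from $C'$. As $\e$ is arbitrary, $C\subset\overline{W_n}$.

If $z\in\Int C$, take $\e$ so small that $C$ contains the closed disc of radius $\e$ about $z$. If $z\notin C'$, then $C'$ lies on one side of a line through $z$, and some point of the disc is at distance at least $\e$ from $C'$. This is impossible, so $z\in C'\subset W_n$.
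\end{proof}

\subsection{Convexity and the Calkin algebra}\label{general}

Convexity of $\We(T)$ is the case $k=1$ of the proposition.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
By Lemma~\ref{tails}, $\We(T)$ is the intersection of the decreasing non-empty compact sets $\overline{W_n}$, so it is non-empty and compact. By Proposition~\ref{hull}, the segment joining two of its points lies in every $\overline{W_n}$, and hence in $\We(T)$.
\end{proof}

Once $\We(T)$ is known to be convex, it can be compared with $V(\pi(T))$ one half-plane at a time.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)} and \textup{(iii)}]
We show that
\[
\We(T)\subset\bigcap_{K\in\mathcal K}\overline{W(T+K)}\subset V(\pi(T))\subset\We(T).
\]
The first inclusion holds because a compact operator sends bounded weakly null nets to norm null nets.

Let $\lambda$ belong to the intersection. Then $|\lambda+b|\le\|T+K+bI\|$ for all $b\in\C$ and $K\in\mathcal K$. Together with $\|\pi(I)\|=1$, this gives
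\[
|a\lambda+b|\le\|\pi(aT+bI)\|,\qquad a,b\in\C.
\]
Thus $\pi(aT+bI)\mapsto a\lambda+b$ is a well-defined functional of norm one. A Hahn--Banach extension of it shows that $\lambda\in V(\pi(T))$.

Finally, let $\lambda\notin\We(T)$. By (i) and an affine change, we may assume that $\re\lambda>0$ and that $\re z<0$ on $\We(T)$. By Lemma~\ref{tails} and compactness, $\re z<0$ on $\overline{W_n}$ for some $n$. Put $Q:=I-P_n$ and $A:=QTQ$. Then $\pi(A)=\pi(T)$, and Lemma~\ref{tails} gives
\[
\re\ip{Ay}{J(y)}=\re\ip{TQy}{J(Qy)}\le0,\qquad y\in\ell_p.
\]
For $t>0$ it follows that $\|y\|^p\le\re\ip{(I-tA)y}{J(y)}$, and so $\|y\|\le\|(I-tA)y\|$. Substituting $y=(I+tA)x$, we obtain
\[
\|I+tA\|\le\|I-t^2A^2\|\le1+t^2\|A\|^2.
\]
Hence every $z\in V(\pi(T))=V(\pi(A))$ satisfies $1+t\re z\le1+t^2\|A\|^2$ for all $t>0$, which forces $\re z\le0$. Therefore $\lambda\notin V(\pi(T))$.
\end{proof}

\subsection{Interior points and star-centres}

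The remaining assertions are the cases $k=1$ and $k=3$ of Proposition~\ref{hull}.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iv)} and \textup{(v)}]
Since $\overline{W_0}=\overline{W(T)}$, the proposition with $n=0$ and $k=1$ gives (iv).

Let $\lambda\in\Int\We(T)$, and choose a triangle $\Delta\subset\We(T)$ with $\lambda\in\Int\Delta$. If $\mu\in\overline{W_n}$ and $0<t\le1$, then $(1-t)\mu+t\Delta$ is a neighbourhood of $(1-t)\mu+t\lambda$ contained in the convex hull of $\mu$ and the vertices of $\Delta$. By the proposition,
\begin{equation}\label{star}
(1-t)\mu+t\lambda\in W_n,\qquad \mu\in\overline{W_n},\quad 0<t\le1.
\end{equation}
Taking $t=1$ gives $\lambda\in W_n$ for every $n$. Taking $n=0$ shows that $\lambda$ is a star-centre of $W(T)$. This proves (v) and completes the proof of the theorem.
\end{proof}

\begin{remark}
Formula \eqref{star} says slightly more than (v): the vectors have finite support, and $\mu$ may be any point of $\overline{W(T)}$. In particular, if $\Int\We(T)\ne\varnothing$, then every $z\in\Int\overline{W(T)}$ is attained at a finitely supported vector. Indeed, $\mu:=(z-t\lambda)/(1-t)$ lies in $\overline{W(T)}$ for small $t>0$.
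\end{remark}

\section{Extension to joint essential numerical ranges}\label{joint}

For a tuple $T=(T_1,\dots,T_r)\in\mathcal L(\ell_p)^r$, read $\ip{Tx}{y}$ and $f(\pi(T))$ componentwise, as vectors in the Euclidean space $\C^r$, and put $\|T\|:=\sum_l\|T_l\|$. The sets $W(T)$, $\We(T)$, $W_n$ and $V(\pi(T))$ are then subsets of $\C^r$. The proof of Lemma~\ref{disjoint} is planar, so here we do make the off-diagonal terms small, as in \cite{MT}. Exact values come from Brouwer's theorem: a continuous map of a closed Euclidean ball into itself has a fixed point.

\begin{theorem}[stated in {\cite[Theorem~5.1]{MT}}]
Theorem~\ref{main} holds for every $T\in\mathcal L(\ell_p)^r$, with $K$ ranging over $\mathcal K^r$ in \textup{(iii)}.
\end{theorem}

\begin{proof}
Lemma~\ref{tails} and its proof are unchanged. We check that Proposition~\ref{hull} remains true. Fix $x\in\ell_p$. The tails of the vectors $T_lx\in\ell_p$ and $T_l^*J(x)\in\ell_q$ tend to zero in norm. Hence $\ip{Tx}{J(y)}$ and $\ip{Ty}{J(x)}$ tend to zero as $m\to\infty$, uniformly over unit vectors $y$ with $P_my=0$. Given $\e>0$, the successive vectors $x_0,\dots,x_k$ in the proof of the proposition can thus be chosen so that
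\[
|\ip{Tx_i}{J(x_j)}-\delta_{ij}\lambda_i|<\frac{\e}{(k+1)^2},\qquad 0\le i,j\le k.
\]
On $\Sigma:=\{s\in[0,1]^{k+1}:\sum_is_i=1\}$ define
\[
F(s):=\rho\Bigl(\sum_is_i^{1/p}x_i\Bigr)=\sum_{i,j}s_i^{1/p}s_j^{1/q}\ip{Tx_i}{J(x_j)}.
\]
Then $F:\Sigma\to W_n$ is continuous and $|F(s)-\sum_is_i\lambda_i|<\e$. As $\e$ is arbitrary, $C\subset\overline{W_n}$.

If $z\in\Int C$, choose $\e$ so that the closed ball $B$ of radius $\e$ about $z$ lies in a $2r$-dimensional simplex contained in $C$. Write the vertices of this simplex as convex combinations of the $\lambda_i$ and extend affinely. This gives a continuous map $\sigma:B\to\Sigma$ with $\sum_i\sigma_i(w)\lambda_i=w$. The map $w\mapsto z+w-F(\sigma(w))$ sends $B$ into itself, and at a fixed point we have $z=F(\sigma(w))\in W_n$. So Proposition~\ref{hull} holds for tuples, and (i), (iv) and (v) follow as before, with a simplex in place of the triangle.

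For (ii) and (iii), let $D$ be the intersection in (iii). As before, $\We(T)\subset D$. Take a non-zero functional $\varphi(z)=\sum_la_lz_l$ on $\C^r$, and put $S:=\sum_la_lT_l$. Then
\[
\varphi(\We(T))=\We(S),\quad
\varphi(V(\pi(T)))=V(\pi(S)),\quad
\varphi(D)\subset\bigcap_{L\in\mathcal K}\overline{W(S+L)}.
\]
The first equality is obtained by passing to a convergent subnet, the second is immediate, and the inclusion holds because each $L\in\mathcal K$ has the form $\sum_la_lK_l$ with $K_l\in\mathcal K$. By Theorem~\ref{main}, all three right-hand sides equal $\We(S)$. The set $\We(T)$ is compact and convex by (i). So is $V(\pi(T))$, being a continuous linear image of a weak-$*$ compact convex set. Since $\varphi$ is arbitrary, separation gives $V(\pi(T))=\We(T)$ and $D\subset\We(T)$.
\end{proof}

\end{document}
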